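\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\st}{\mathord{*}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vertices}{vert}

\title[Primitive polytopes with many vertices]{Primitive polytopes with more
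than $2^d$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A convex polytope is primitive if the omission of any one of its facet
inequalities leaves an unbounded set. Write $V_d$ for the maximum number of
vertices of a primitive $d$-polytope. The cube is primitive, and it has been
conjectured to be extremal. We prove that $V_d=2^d$ holds exactly when
$d\le11$. The first counterexample is a primitive $12$-polytope with $4352$
vertices, obtained from a dodecagon by doubling ten of its sides.

We also determine the rate of growth of $V_d$. For an absolute constant $c>0$
we have $c\,\alpha^d/\sqrt d\le V_d\le\alpha^d$, where $\alpha=2.1605\ldots$
satisfies $(\alpha^2-1)^2(\alpha-2)=\alpha$. The lower bound comes from
doubling the duals of cyclic polytopes. The upper bound comes from encoding the
vertices of a simple polytope by pairwise conflicting words over
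$\{0,1,\st\}$. Finally, we show that $V_d=(d+5)2^{d-4}$ for $11\le d\le18$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A convex $d$-polytope in $\R^d$ is the intersection of closed half-spaces, one
for each facet. It is \emph{primitive} if the intersection becomes unbounded
whenever one of these half-spaces is left out. Equivalently, its facet normals
form a minimal positively spanning set of $\R^d$. Simplices and parallelotopes
are primitive. We write $f_0(P)$ for the number of vertices of a polytope $P$,
and $V_d$ for the maximum of $f_0(P)$ over all primitive $d$-polytopes.

The only primitive polygons are triangles and parallelograms. The
three-dimensional case was treated by Steinitz and, more briefly, by Fejes
T\'oth; references can be found in the recent paper of Ivanov~\cite{Iva}. That
paper records the conjecture \cite[Conjecture~6]{Iva} that
\[
   V_d=2^d\qquad(d\ge4),
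\]
and that parallelotopes are the only primitive polytopes with $2^d$ vertices.
Since $f_0(P)$ directions always suffice to illuminate $P$, this would imply
the illumination conjecture for primitive polytopes, which Ivanov proved by
other means. A primitive $d$-polytope has at most $2d$ facets, so McMullen's
upper bound theorem~\cite{McM} gives an exponential bound for $V_d$, but its
base is $3\sqrt3/2=2.598\ldots$.

\subsection*{Lower bounds}
The conjecture is false from dimension $12$ on, and for large $d$ it is off by
an exponential factor. Throughout the paper, $\alpha=2.1605\ldots$ is the
unique number greater than $2$ with
\begin{equation}\label{eq:alpha}
   (\alpha^2-1)^2(\alpha-2)=\alpha .
\end{equation}

\begin{introthm}\label{thm:A}
There is a primitive $12$-polytope with $4352=2^{12}+256$ vertices. More
generally, $V_d\ge(d+5)2^{d-4}$ for $d\ge3$, and there is an absolute constant
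$c>0$ such that
\[
   V_d\ \ge\ c\,\frac{\alpha^d}{\sqrt d}\qquad\text{for all }d\ge1 .
\]
\end{introthm}

The examples start from a polytope of lower dimension that sits in the corner
of the nonnegative orthant. Each facet that misses the origin is replaced by
two facets, at the cost of one new coordinate. This doubles every vertex
outside that facet, and the final polytope is primitive. A dodecagon gives the
example in $\R^{12}$, and duals of cyclic polytopes give the exponential bound.

\subsection*{Upper bounds}
The base $\alpha$ cannot be improved.

\begin{introthm}\label{thm:B}
A primitive $d$-polytope has at most $\alpha^d$ vertices. Hence
$\lim_{d\to\infty}V_d^{1/d}=\alpha$.
\end{introthm}

The dimension $12$ and the number $4352$ are best possible as well.

\begin{introthm}\label{thm:C}
We have
\[
   V_d=2^d\quad(1\le d\le11),\qquad\qquad V_d=(d+5)2^{d-4}\quad(11\le d\le18).
\]
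For $d\le10$ the maximum is attained by parallelotopes only. For $d=11$ it is
also attained by a polytope with $20$ facets.
\end{introthm}

\subsection*{A weighted count of vertices}
To prove Theorem~\ref{thm:B} we reverse the doubling. This leads to a simple
polytope whose vertices must be counted with unequal weights, and the following
inequality does this.

\begin{introthm}\label{thm:D}
Let $Q$ be a simple polytope with facets $F_1,\dots,F_n$, and let
$s_1,\dots,s_n\in[0,1]$. Then
\[
   \sum_{v\in\vertices Q}\ \prod_{j:\,v\in F_j}s_j\
   \prod_{j:\,v\notin F_j}(1-s_j^2)\ \le\ 1 .
\]
\end{introthm}

The proof puts together several known ideas. Pairwise conflicting words define
disjoint subcubes of $\{0,1\}^n$, whose measures add up to at most one. With
the uniform measure this is Perles's argument for neighbourly
simplices~\cite{Per}, and with a biased measure it is Tuza's inequality for set
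pairs~\cite{Tuz}. Our words correspond to the set pairs in Alon and Kalai's
proof of the upper bound theorem~\cite{AK}. As in Seidel's
argument~\cite{Sei}, we use a linear functional together with its negative.

\subsection*{Organisation}
Slack forms and the doubling operation are introduced in
Section~\ref{sec:prelim}. The example in $\R^{12}$ is given in
Section~\ref{sec:twelve}, and the proof of Theorem~\ref{thm:A} is completed in
Section~\ref{sec:cyclic}. Theorem~\ref{thm:D} is proved in
Section~\ref{sec:words}, and Theorems~\ref{thm:B} and~\ref{thm:C} in
Section~\ref{sec:upper}. We close with some questions in
Section~\ref{sec:open}.

\section{Slack forms and doubling}\label{sec:prelim}
\subsection{Slack forms}\label{subsec:slack}
Put $[n]=\{1,\dots,n\}$. For $x\in\R^n$ let $\supp x=\{j:x_j\ne0\}$ and
$Z(x)=[n]\setminus\supp x$. Suppose that an $m$-polytope in $\R^m$ is given by
$n=m+k$ inequalities $\langle u_j,y\rangle\le h_j$. The map
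$y\mapsto(h_j-\langle u_j,y\rangle)_{j\in[n]}$ is an affine bijection of $\R^m$
onto a flat $\{x\in\R^n:Ax=b\}$, where $A$ is a $k\times n$ matrix of rank $k$.
It takes the polytope to its \emph{slack form}
\[
   X(A,b)=\{x\in\R^n:\ Ax=b,\ x\ge0\}.
\]
A point $x\in X(A,b)$ is a vertex if and only if the columns of $A$ indexed by
$\supp x$ are linearly independent.

\begin{definition}\label{def:nondeg}
Let $A$ be a $k\times(m+k)$ matrix of rank $k$. The set $Q=X(A,b)$ is a
\emph{nondegenerate polytope of type $(m,k)$} if it is nonempty and bounded,
and each of its vertices has exactly $k$ positive coordinates.
\end{definition}

If $v$ is a vertex of such a $Q$, then the columns indexed by $\supp v$ form a
basis of $\R^k$. Hence the $m$ functions $x_j$, $j\in Z(v)$, are affine
coordinates on $\{Ax=b\}$. In these coordinates $Q$ coincides near $v$ with the
nonnegative orthant. In particular $Q$ is a simple $m$-polytope. Some of the
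inequalities $x_j\ge0$ may be redundant. Conversely, the slack form of a simple
polytope, taken with respect to its facet inequalities, is nondegenerate.

\subsection{Doubling}
Let $m,k\ge1$, and let the $k\times m$ matrix $C$ and the vector $h\in\R^k$
have positive entries. Put $\sigma_i(x)=h_i-(Cx)_i$ and
\[
   Q(C,h)=\{x\in\R^m:\ x\ge0,\ \sigma_i(x)\ge0\text{ for all }i\}.
\]
This is an $m$-polytope. For $x\in Q(C,h)$ let $\nu(x)$ be the number of
indices $i$ with $\sigma_i(x)>0$. The \emph{double} of $Q(C,h)$ is
\[
   P(C,h)=\{(x,y)\in\R^m\times\R^k:\ x\ge0,\
       -\sigma_i(x)\le y_i\le\sigma_i(x)\text{ for all }i\}.
\]
It is an iterated wedge in the sense of Klee and Walkup~\cite{KW}.

\begin{lemma}[Doubling]\label{lem:double}
The double $P(C,h)$ is a primitive $(m+k)$-polytope with $m+2k$ facets, and
\[
   f_0\bigl(P(C,h)\bigr)=\sum_{v\in\vertices Q(C,h)}2^{\nu(v)} .
\]
\end{lemma}

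\begin{proof}
Write $P=P(C,h)$ and $Q=Q(C,h)$. The set $P$ projects onto $Q$, and its fibre
over $x$ is the box $\prod_i[-\sigma_i(x),\sigma_i(x)]$. So $P$ is bounded and
has dimension $m+k$.

If the inequality $x_j\ge0$ is omitted, the remaining ones hold on the ray
$\{(-\tau e_j,0):\tau\ge0\}$, because $C$ is positive. If the inequality
$\pm y_i\le\sigma_i(x)$ is omitted, the remaining ones hold on the ray
$\{(0,\pm\tau e_i):\tau\ge0\}$. Thus none of the $m+2k$ inequalities is
redundant, and $P$ is primitive.

If $x$ is a vertex of $Q$ and $y$ is a vertex of the fibre over $x$, then
$(x,y)$ is a vertex of $P$. Conversely, let $(x,y)$ be a vertex of $P$. Then
$y$ is a vertex of its fibre, so $y_i=\varepsilon_i\sigma_i(x)$ for some signs
$\varepsilon_i$. The affine map
$x'\mapsto(x',(\varepsilon_i\sigma_i(x'))_i)$ embeds $Q$ in $P$ and sends $x$
to $(x,y)$, so $x$ is a vertex of $Q$. It remains to note that the fibre over
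$x$ has $2^{\nu(x)}$ vertices.
\end{proof}

\section{A counterexample in dimension twelve}\label{sec:twelve}
For $k\ge1$ let $Q_k$ be the polygon defined by $x_1,x_2\ge0$ and
\[
   \sigma_i(x)=k^2+i^2-2i\,x_1-x_2\ \ge\ 0\qquad(1\le i\le k).
\]
The lines $\sigma_i=0$ are tangent to the parabola $x_2=k^2-x_1^2$. Let
$P_k\subset\R^{k+2}$ be the double of $Q_k$.

\begin{table}[ht]
\centering\small
\caption{The vertices of $Q_k$.}\label{tab:polygon}
\begin{tabular}{@{}lccc@{}}
\toprule
vertex $v$ & $\sigma_i(v)$ & vanishing $\sigma_i$ & $\nu(v)$\\
\midrule
$(0,0)$ & $k^2+i^2$ & none & $k$\\
$(0,k^2+1)$ & $i^2-1$ & $i=1$ & $k-1$\\
$(k,0)$ & $(k-i)^2$ & $i=k$ & $k-1$\\
$\bigl(j+\frac12,\ k^2-j(j+1)\bigr)$, $1\le j\le k-1$
   & $(i-j)(i-j-1)$ & $i=j,\,j+1$ & $k-2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:polygon}
Let $k\ge1$ and $d=k+2$. Then $P_k$ is a primitive $d$-polytope with $2d-2$
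facets and $(d+5)2^{d-4}$ vertices.
\end{proposition}

\begin{proof}
Each of the $k+2$ points in Table~\ref{tab:polygon} lies in $Q_k$ and on two
nonparallel bounding lines, so it is a vertex. There are no further vertices,
since $Q_k$ has at most $k+2$ sides. By Lemma~\ref{lem:double}, $P_k$ is
primitive, has $2k+2$ facets, and
\[
   f_0(P_k)=2^k+2\cdot2^{k-1}+(k-1)2^{k-2}=(k+7)2^{k-2}. \qedhere
\]
\end{proof}

For $k=10$ we obtain the polytope in $\R^{12}$ given by
\[
   x_1\ge0,\qquad x_2\ge0,\qquad
   |y_i|+2i\,x_1+x_2\le100+i^2\quad(1\le i\le10).
\]
It has $1024+2\cdot512+9\cdot256=4352$ vertices.

\section{Cyclic polytopes and the proof of
\texorpdfstring{Theorem~\ref{thm:A}}{Theorem A}}\label{sec:cyclic}
We now replace the polygon by the dual of a cyclic polytope. Such a polytope
can be brought to the form $Q(C,h)$ by a projective transformation, as was done
by von Stengel~\cite{vS} in his work on bimatrix games, and its vertices are
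given by Gale's evenness condition~\cite{Gal}. We derive what we need directly.

\begin{lemma}\label{lem:cyclic}
Let $m\ge2$ be even, $k\ge1$ and $d=m+k$. Then
\[
   V_d\ \ge\ \sum_{0\le r\le\min\{m,k\}/2}
      \binom{m/2+r}{2r}\binom{k-r}{r}\,2^{k-2r}.
\]
\end{lemma}

\begin{proof}
Let $I=[m]$ and $J=[d]\setminus I$. Put $\pi(t)=\prod_{j\in I}(t-j)$, so that
$\pi>0$ on $J$. For $j\in I$ let $L_j$ be the polynomial of degree $m-1$ that
equals $1$ at $j$ and $0$ on $I\setminus\{j\}$. Every real polynomial $g$ of
degree at most $m$ can be written as
\[
   g=g_*\pi+\sum_{j\in I}g(j)L_j,
\]
where $g_*$ is the coefficient of $t^m$ in $g$. Choose $M$ so large that
$C_{ij}=M-L_j(i)/\pi(i)$ is positive for all $i\in J$ and $j\in I$, and put
$N(g)=g_*+M\sum_{j\in I}g(j)$. Then
\begin{equation}\label{eq:values}
   \frac{g(i)}{\pi(i)}=N(g)-\sum_{j\in I}C_{ij}\,g(j)\qquad(i\in J).
\end{equation}
The map $g\mapsto(g(j))_{j\in I}$ is an affine bijection of the hyperplane
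$\{N(g)=1\}$ onto $\R^m$. By~\eqref{eq:values} it identifies
$Q=Q(C,(1,\dots,1))$ with the set of polynomials in this hyperplane that are
nonnegative on $[d]$, and $\sigma_i$ becomes $g(i)/\pi(i)$.

Let $Z\subseteq[d]$ be a union of $m/2$ disjoint pairs of consecutive integers,
and let $g_Z(t)=\prod_{j\in Z}(t-j)$. This polynomial is nonnegative at all
integers. It cannot vanish at all of the $m+1$ points $1,\dots,m+1$,
so~\eqref{eq:values} with $i=m+1$ gives $N(g_Z)>0$. Hence $v_Z=g_Z/N(g_Z)$ is a
point of $Q$. No other polynomial in the hyperplane vanishes on $Z$, so $v_Z$
is a vertex. Different sets $Z$ give different vertices, and
$\nu(v_Z)=|J\setminus Z|$.

One can choose $\ell$ disjoint pairs of consecutive integers from an interval
of $n$ integers in $\binom{n-\ell}{\ell}$ ways. Thus there are
$\binom{m/2+r}{2r}\binom{k-r}{r}$ sets $Z$ made of $m/2-r$ pairs in $I$ and $r$
pairs in $J$. For each of them $\nu(v_Z)=k-2r$. Now apply
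Lemma~\ref{lem:double}.
\end{proof}

From now on $z=1/\alpha$. Then $0<z<1/2$, and~\eqref{eq:alpha} becomes
\begin{equation}\label{eq:z}
   (1-z^2)^2(1-2z)=z^4 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first two claims follow from Proposition~\ref{prop:polygon}. For the last
one we may assume that $d$ is large, since finitely many values of $d$ can be
absorbed in the constant.

Let $T_r$ be the $r$-th term of the sum in Lemma~\ref{lem:cyclic}, and put
$a=m/2-r$ and $b=k-2r$. Then $d=2a+b+4r$, and~\eqref{eq:z} gives
\begin{equation}\label{eq:binomials}
   z^dT_r=\biggl[\binom{a+2r}{a}(z^2)^a(1-z^2)^{2r}\biggr]
          \biggl[\binom{b+r}{b}(2z)^b(1-2z)^r\biggr].
\end{equation}
Both factors are binomial probabilities, and we choose $m$ so that both are
evaluated near their means. Define positive real numbers $\rho,a_0,b_0$, each
proportional to $d$, by
\[
   a_0=z^2(a_0+2\rho),\qquad b_0=2z(b_0+\rho),\qquad 2a_0+b_0+4\rho=d .
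\]
Let $m=2\lceil a_0+\rho\rceil$ and $k=d-m$. If $r$ is an integer with
$|r-\rho|\le\sqrt d$, then $a=a_0+O(\sqrt d)$ and $b=b_0+O(\sqrt d)$; in
particular $a$, $b$ and $r$ are positive. Each factor in~\eqref{eq:binomials}
then concerns $\Theta(d)$ trials with a fixed success probability in $(0,1)$,
and a number of successes within $O(\sqrt d)$ of the mean. By the local
de~Moivre--Laplace theorem each factor is at least $c_1/\sqrt d$, with an
absolute constant $c_1>0$. There are at least $\sqrt d$ such integers $r$, so
$z^dV_d\ge c_1^2/\sqrt d$.
\end{proof}

\section{From vertices to words}\label{sec:words}
Two words $w,w'\in\{0,1,\st\}^n$ \emph{conflict} if at some position one of
them has $0$ and the other has $1$. The \emph{subcube} $[w]$ consists of all
$\xi\in\{0,1\}^n$ that agree with $w$ wherever $w$ is not $\st$. Conflicting
words have disjoint subcubes.

In this section $Q=X(A,b)$ is a nondegenerate polytope of type $(m,k)$, and
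$n=m+k$. Fix a linear functional $\varphi$ that takes different values at
different vertices of $Q$. For a vertex $v$ the functions $x_j$, $j\in Z(v)$,
are affine coordinates with origin $v$. So there are unique numbers
$\gamma_j(v)$ with
\begin{equation}\label{eq:expansion}
   \varphi(x)-\varphi(v)=\sum_{j\in Z(v)}\gamma_j(v)\,x_j
   \qquad\text{whenever }Ax=b .
\end{equation}
Let $Z^-(v)=\{j\in Z(v):\gamma_j(v)<0\}$ and $Z^+(v)=Z(v)\setminus Z^-(v)$. We
attach to $v$ two words, $w^-(v)$ and $w^+(v)$. The word $w^\pm(v)$ has $1$ on
$Z^\pm(v)$, has $0$ on $\supp v$, and has $\st$ at the other positions.

\begin{lemma}\label{lem:conflict}
If $u$ and $v$ are different vertices of $Q$, then $w^-(u)$ conflicts with
$w^-(v)$, and $w^+(u)$ conflicts with $w^+(v)$.
\end{lemma}

\begin{proof}
We may assume that $\varphi(u)<\varphi(v)$. At $x=u$ the sum
in~\eqref{eq:expansion} is negative. Since $u\ge0$, there is $j\in Z^-(v)$ with
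$u_j>0$. At this position $w^-(v)$ has $1$ and $w^-(u)$ has $0$. In the same
way, expanding $\varphi$ at $u$ and substituting $x=v$, we find $j\in Z^+(u)$
with $v_j>0$. There $w^+(u)$ has $1$ and $w^+(v)$ has $0$.
\end{proof}

\begin{proposition}\label{prop:weighted}
For all $s_1,\dots,s_n\in[0,1]$,
\[
   \sum_{v\in\vertices Q}\ \prod_{j\in Z(v)}s_j\ \prod_{j\in\supp v}(1-s_j^2)
   \ \le\ 1 .
\]
\end{proposition}

\begin{proof}
Let $\mu$ be the product probability measure on $\{0,1\}^n$ under which the
$j$-th coordinate equals $1$ with probability $s_j^2$. Then
\[
   \mu[w^\pm(v)]=\prod_{j\in Z^\pm(v)}s_j^2\ \prod_{j\in\supp v}(1-s_j^2).
\]
By Lemma~\ref{lem:conflict}, $\sum_v\mu[w^-(v)]\le1$ and
$\sum_v\mu[w^+(v)]\le1$. The sets $Z^-(v)$ and $Z^+(v)$ partition $Z(v)$, so
the term of $v$ in the statement equals
\[
   \sqrt{\mu[w^-(v)]\;\mu[w^+(v)]}\ \le\
   \tfrac12\bigl(\mu[w^-(v)]+\mu[w^+(v)]\bigr).
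\]
Summing over $v$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Apply Proposition~\ref{prop:weighted} to the slack form of $Q$, in which
$Z(v)=\{j:v\in F_j\}$.
\end{proof}

\section{Upper bounds for primitive polytopes}\label{sec:upper}
\subsection{Reversing the doubling}
The first step of the next proof is contained in Shephard's description of the
Gale diagrams of positive bases~\cite{She}.

\begin{lemma}[Reduction]\label{lem:reduction}
Let $P$ be a primitive $d$-polytope with $d+k$ facets. Then $1\le k\le d$, and
if $k=d$, then $P$ is a parallelotope. Moreover, with $m=d-k$, there are a
nondegenerate polytope $Q$ of type $(m,k)$ and a vertex $o$ of $Q$ such that
\begin{equation}\label{eq:reduction}
   f_0(P)\ \le\ \sum_{v\in\vertices Q}2^{\,k-t(v)},
   \qquad\text{where }t(v)=|\supp v\setminus\supp o| .
\end{equation}
\end{lemma}

\begin{proof}
Clearly $k\ge1$. Identify $P$ with its slack form $X(A,b_0)$, and let
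$a_1,\dots,a_{d+k}\in\R^k$ be the columns of $A$. As $P$ is bounded, $\ker A$
contains no nonzero nonnegative vector. So the columns are nonzero, and the
cone $K$ that they generate is pointed.

\emph{Every extreme ray of $K$ contains at least two columns.} Fix $j$. Without
the inequality $x_j\ge0$ we get an unbounded polyhedron, which contains a ray.
The direction $w$ of this ray is a nonzero vector of $\ker A$ with $w_i\ge0$
for $i\ne j$, and therefore $w_j<0$. Hence $a_j$ is a nonnegative combination
of the other columns. If $a_j$ lies on an extreme ray, then every column that
occurs in this combination with a positive coefficient lies on the same ray.

\emph{Perturbation.} The polytope $X(A,b_0)$ contains a point with all
coordinates positive, so $b_0$ is an interior point of $K$. As $b\to b_0$, the
polytope $X(A,b)$ tends to $X(A,b_0)$ in the Hausdorff metric. Each vertex of
$X(A,b_0)$ is the unique maximiser of some linear functional, and for $b$ close
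to $b_0$ a vertex of $X(A,b)$ maximising that functional is close to it.
Consequently $f_0(X(A,b))\ge f_0(P)$ for all $b$ in a neighbourhood of $b_0$.
Fix such a $b\in K$ that does not lie in the span of any $k-1$ columns.

\emph{Removing one column from each of $k$ pairs.} The cone $K$ is generated by
its extreme rays. By Carath\'eodory's theorem, $b$ is a positive combination of
linearly independent columns $a_j$, $j\in J$, that lie on extreme rays. The
choice of $b$ forces $|J|=k$. For each $j\in J$ pick another column $a_{j'}$ on
the same ray. The $2k$ indices $j,j'$ are distinct, so $2k\le d+k$, that is,
$k\le d$. After rescaling the coordinates $x_{j'}$ we may assume that
$a_{j'}=a_j$. If $k=d$, there are no other columns. The equation $Ax=b_0$ then
just prescribes the $d$ sums $x_j+x_{j'}$, and $P$ is a product of $d$
segments.

Let $A'$ be the $k\times d$ matrix obtained by deleting the columns $a_{j'}$,
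and let $Q=X(A',b)$. This set is bounded, and it has a vertex $o$ with
$\supp o=J$. It is nondegenerate by the choice of $b$. At a vertex of $X(A,b)$
the columns in the support are independent, so at most one of $x_j,x_{j'}$ is
positive. Replacing each pair $x_j,x_{j'}$ by its sum therefore turns a vertex
of $X(A,b)$ into a vertex of $Q$. A given vertex $v$ of $Q$ arises in this way
at most $2^{|J\cap\supp v|}=2^{k-t(v)}$ times.
\end{proof}

\subsection{The exponential bound}
For the rest of the section $P,Q,o,m,k$ are as in Lemma~\ref{lem:reduction}.
Put $I=Z(o)$ and $J=\supp o$, so that $|I|=m$ and $|J|=k$. A vertex $v$ of $Q$
with $t(v)=t$ satisfies
\begin{equation}\label{eq:types}
\begin{aligned}
   |I\cap\supp v|&=t, &\qquad |I\cap Z(v)|&=m-t,\\
   |J\cap\supp v|&=k-t, &\qquad |J\cap Z(v)|&=t .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:twoweights}
Let $p,q\in(0,1)$, and suppose that
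$\theta=\dfrac{q(1-p^2)}{p(1-q^2)}\ge\dfrac12$. Then
\[
   f_0(P)\ \le\ \Bigl(\frac1p\Bigr)^{m}\Bigl(\frac2{1-q^2}\Bigr)^{k}.
\]
\end{lemma}

\begin{proof}
Use Proposition~\ref{prop:weighted} with $s_j=p$ for $j\in I$ and $s_j=q$ for
$j\in J$. By~\eqref{eq:types}, a vertex with $t(v)=t$ contributes
\[
   p^{m-t}(1-p^2)^t\,q^t(1-q^2)^{k-t}=p^m(1-q^2)^k\theta^t
   \ \ge\ p^m(1-q^2)^k\,2^{-t}.
\]
Hence $\sum_v2^{-t(v)}\le p^{-m}(1-q^2)^{-k}$, and the claim follows
from~\eqref{eq:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $p=z$ and $q=\sqrt{1-2z}$. Then $1-q^2=2z$, and $q(1-p^2)=z^2$
by~\eqref{eq:z}. So $\theta=1/2$, and Lemma~\ref{lem:twoweights} gives
$f_0(P)\le z^{-m}z^{-k}=\alpha^d$. Together with Theorem~\ref{thm:A} this
yields the limit.
\end{proof}

\begin{corollary}\label{cor:fewfacets}
We have $f_0(P)\le(4/3)^{k-m}\,2^d$. In particular, a primitive $d$-polytope
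with at most $3d/2$ facets has at most $2^d$ vertices.
\end{corollary}

\begin{proof}
Take $p=2/3$ and $q=1/2$, for which $\theta=5/9$.
\end{proof}

\subsection{Small dimensions}
For small $m$ we use the upper bound theorem~\cite{McM} in its dual form: a
$j$-polytope with at most $j+k$ facets has at most
\[
   u_j(k)=\binom{k+\lfloor j/2\rfloor}{k}+\binom{k+\lceil j/2\rceil-1}{k}
\]
vertices. Here $k\ge1$, and the first values are $u_0=1$, $u_1=2$, $u_2=k+2$
and $u_3=2k+2$. Put
\[
   R(m,k)=4^{-m}\sum_{j=0}^m\binom mj\,u_j(k).
\]
Every $u_j(k)$, and hence $R(m,k)$, is a nondecreasing convex function of the
integer $k$.

\begin{lemma}\label{lem:faces}
We have $f_0(P)\le R(m,k)\,2^d$. If $m=3$, then $f_0(P)\le(d+1)2^{d-4}$.
\end{lemma}

\begin{proof}
For $G\subseteq I$ let $Q_G$ be the face of $Q$ on which $x_i=0$ for all
$i\in G$. Since $Q$ is an orthant near $o$, this face has dimension $j=m-|G|$.
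It is cut out of its affine hull by the other $j+k$ inequalities, so
$f_0(Q_G)\le u_j(k)$. By~\eqref{eq:types}, a vertex $v$ belongs to exactly
$2^{m-t(v)}$ of the faces $Q_G$. Therefore~\eqref{eq:reduction} gives
\[
   f_0(P)\ \le\ 2^{k-m}\sum_{G\subseteq I}f_0(Q_G)\ \le\ R(m,k)\,2^d .
\]

Let $m=3$. Then $Q$ has at most $2k+2$ vertices, and only $o$ has $t(v)=0$. A
vertex with $t(v)=1$ lies on one of the three edges at $o$, so there are at
most three such vertices. Hence
$\sum_v2^{-t(v)}\le1+\frac32+\frac{2k-2}4=\frac{k+4}2$, and
$f_0(P)\le(k+4)2^{k-1}=(d+1)2^{d-4}$.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{The values of $R(m,k)$ used for Theorem~\ref{thm:C}.}\label{tab:R}
\begin{tabular}{@{}rrrlrr@{}}
\toprule
$m$ & $k$ & $d$ & $u_0(k),\dots,u_m(k)$ & $4^mR(m,k)$ & $4^m$\\
\midrule
4 & 7  & 11 & $1,2,9,16,44$ & 171 & 256\\
5 & 6  & 11 & $1,2,8,14,35,56$ & 462 & 1024\\
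\addlinespace[2pt]
4 & 14 & 18 & $1,2,16,30,135$ & 360 & 256\\
5 & 13 & 18 & $1,2,15,28,119,210$ & 1246 & 1024\\
6 & 12 & 18 & $1,2,14,26,104,182,546$ & 3941 & 4096\\
7 & 11 & 18 & $1,2,13,24,90,156,442,728$ & 11376 & 16384\\
8 & 10 & 18 & $1,2,12,22,77,132,352,572,1287$ & 30086 & 65536\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The cube and the polytopes of Proposition~\ref{prop:polygon} attain the stated
values. For $d=11$ the polytope $P_9$ has $2^{11}$ vertices and $20$ facets.

For the converse let $P$ be primitive of dimension $d\le18$, and put
$\lambda=f_0(P)/2^d$. If $m=0$, then $P$ is a parallelotope and $\lambda=1$.
For $m\ge1$ it suffices to show that
\[
   \lambda<1\quad\text{if }d\le10,\qquad\qquad
   \lambda\le\frac{d+5}{16}\quad\text{if }11\le d\le18 .
\]

\emph{The case $m\le3$.} Lemma~\ref{lem:faces} bounds $\lambda$ by $3/4$ for
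$m=1$, by $(k+7)/16=(d+5)/16$ for $m=2$, and by $(d+1)/16$ for $m=3$.

\emph{The case $m\in\{4,5\}$.} By Table~\ref{tab:R} we have $R(m,11-m)<1$,
which settles $d\le11$ by monotonicity. The table also gives
$R(m,18-m)<23/16$, because $360<368$ and $1246<1472$. So the convex function
$d\mapsto R(m,d-m)$ lies below the linear function $(d+5)/16$ at $d=11$ and at
$d=18$, and hence at every $d$ in between.

\emph{The case $6\le m\le8$.} Here $\lambda\le R(m,18-m)<1$ by monotonicity and
Table~\ref{tab:R}.

\emph{The case $m\ge9$.} Now $k\le m$, with strict inequality if $d\le10$, and
Corollary~\ref{cor:fewfacets} gives $\lambda\le(4/3)^{k-m}$.
\end{proof}

\section{Open problems}\label{sec:open}
\begin{enumerate}[1.]
\item Theorems~\ref{thm:A} and~\ref{thm:B} differ by a factor of order
$\sqrt d$. Is $V_d=\Theta(\alpha^d/\sqrt d)$?
\item The formula $V_d=(d+5)2^{d-4}$ holds for $11\le d\le18$ and fails for
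large $d$. In which dimension above $18$ does it first fail? Is $V_d$ attained,
for every $d\ge11$, by the double of a polytope dual to a cyclic polytope?
\item For $1\le j\le d-2$, how many $j$-dimensional faces can a primitive
$d$-polytope have? For which pairs $(j,d)$ is the cube extremal?
\end{enumerate}

\end{document}
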